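\documentclass[prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{On the Exact Mass Spectrum of Kerr-Newman Black Holes in Teleparallel Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry out the Weyl quantization of the teleparallel energy density for every subextremal
Kerr-Newman black hole, with $[\widehat\theta,\widehat r]=i\alpha$. No expansion is made in
$\alpha$, in the field strength or in the rotation, and no periodic condition is imposed on the
eigenfunction. The Hamiltonian is a self-adjoint difference operator, of trace class in each
superselection sector. We prove that the masses allowed in a sector are discrete and grow linearly
with the level number, and we express the quantum of matter as an area integral. For static black
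holes there is exactly one mass at every level, and
$\sqrt{M_n^2-Q^2}=m_*(n-1+\sigma/2)+o(\alpha)$, where $\sigma$ labels the sector and
$m_*\simeq1.43\times10^3\alpha$. This replaces the rule $M=n\alpha/4$ of Ulhoa and Amorim.
\end{abstract}

\maketitle

\section{Introduction}

A classical black hole in equilibrium is described by a few continuous parameters, and one of the
oldest expectations of quantum gravity is that they become discrete. Bekenstein argued that the
horizon area, being an adiabatic invariant, should have equally spaced levels~\cite{Bek}. Discrete
spectra were later obtained by reducing General Relativity to a mechanical system~\cite{LM}, by
quantizing a self-gravitating shell, which leads to a difference equation~\cite{BBN}, and by making
the coordinates of the horizon non-commutative~\cite{Dolan}.

Ulhoa and Amorim proposed another route~\cite{UA}. The Teleparallel Equivalent of General
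Relativity (TEGR) assigns an energy density ${\cal H}(r,\theta)$ to the Schwarzschild field. They
applied Weyl's map to it, with $[\widehat\theta,\widehat r]=i\alpha$, and required the eigenvalue
$\epsilon=E/M$ to take its classical value $1$. They obtained $M=n\alpha/4$ and called $\alpha/4$
the quantum of matter. Their derivation replaces $\sin\widehat\theta$ by $\widehat\theta$, solves
the resulting equation for $r\gg M$, and then imposes $\psi(0)=\psi(2M)$, at points where that
solution does not apply. The method was subsequently used in cosmology~\cite{FUA} and for the
angular momentum of a slowly rotating Kerr black hole~\cite{USA}, where discreteness again comes
from an approximate solution and imposed boundary conditions. To our knowledge the exact spectral
problem has not been solved even for Schwarzschild space-time, and no mass spectrum has been
obtained in this model at finite rotation.

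Here we remove the approximations and the periodic condition, and we treat the whole subextremal
Kerr-Newman family. Theorem~\ref{t1} shows that the allowed masses are discrete and asymptotically
linear in the level number, for any spin and charge. Theorem~\ref{t2} treats static black holes in
more detail. It gives one mass for every level, explicit bounds at all levels, the constant term of
the linear law, and gaps that survive when all sectors are admitted together. Thus the linear law
suggested in Ref.~\cite{UA} holds asymptotically, but its quantum is about $5700$ times larger than
was found there, and it originates in states bound to the horizon.

Some of our tools are classical. The discreteness of a coordinate conjugate to an angle is familiar
from the non-commutative cylinder~\cite{CDPT}. The counting of eigenvalues follows the moment method
of Kac, Murdock and Szeg\H{o}~\cite{KMS,BAM}, and the static case uses Pr\"ufer
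angles~\cite{Teschl} and the Airy approximation for recurrences~\cite{GBV}. Since our coefficients
diverge at the horizon, we derive the forms of these results that we need.

Section~\ref{tf} gives the exact form of Weyl's map and the energy density of a rotating
space-time. In section~\ref{qg} we construct the Hamiltonian and derive the mass spectrum, first at
arbitrary rotation and then in the static case. The last section discusses the scope of the results.

\bigskip
Notation: Greek indices refer to space-time and $a,b,c=(0),(i)$ are Lorentz indices. We write
$e=\det(e^a{}_\mu)$ and set Newton's constant and the speed of light to one. For operators,
$\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm. The letters $C$ and $c$ in
estimates denote positive constants.

\section{Theoretical Framework}\label{tf}

\subsection{Weyl Quantization}

As in Ref.~\cite{UA}, let $\widehat r=r$ and $\widehat\theta=i\alpha\partial_r$, with $\alpha>0$,
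act on $L^2(\mathbb R)$. The spectrum of $\widehat\theta$ is the whole line, so functions of
$\sin\theta$ and $\cos\theta$ are read as $2\pi$-periodic functions. Weyl's map sends
$e^{i(m\theta+kr)}$ to
$e^{i(m\widehat\theta+k\widehat r)}=e^{im\widehat\theta/2}e^{ik\widehat r}e^{im\widehat\theta/2}$,
and $e^{im\widehat\theta}$ is a translation by $m\alpha$. Hence for
$f=\sum_m f_m(r)e^{im\theta}$ we have, exactly,
\begin{equation}
({\cal W}[f]\psi)(r)=\sum_m f_m\!\left(r-\frac{m\alpha}{2}\right)\psi(r-m\alpha)\,.\label{weyl}
\end{equation}
All these operators commute with $e^{2\pi i\widehat r/\alpha}$. The representation therefore
decomposes into superselection sectors, each of them a copy of $\ell^2(\mathbb Z)$ carried by a
lattice
\[
r_j=r_++\alpha\left(j+\sigma-\tfrac12\right),\qquad j\in\mathbb Z,\quad 0<\sigma\le1\,.
\]
Here $r_+$ will be the radius of the horizon.

Given a length $\mu$, we put
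\[
y=\frac{r-r_+}{\mu}\,,\qquad h=\frac{\alpha}{\mu}\,,\qquad y_l=h(l+\sigma)\,.
\]
We shall only need functions $f(y,\theta)$ that vanish for $y\le0$ and have only odd harmonics. In
the sector $\sigma$, the operator (\ref{weyl}) is then the matrix
\begin{equation}
H[f]_{jk}=f_{j-k}(y_l)\qquad\text{if }\ l=\frac{j+k-1}{2}\in\{0,1,2,\dots\}\,,\label{matrix}
\end{equation}
with all other entries zero. It is Hermitian when $f$ is real. Summing over its diagonals, or over
its entries, we find
\begin{equation}
\|H[f]\|\le\sum_m\sup_{l\ge0}|f_m(y_l)|\,,\qquad
\|H[f]\|_1\le\sum_m\sum_{l\ge0}|f_m(y_l)|\,.\label{norms}
\end{equation}

\subsection{Teleparallel Equivalent of General Relativity (TEGR)}

The tetrad $e^a{}_\mu$ has torsion
$T^a{}_{\mu\nu}=\partial_\mu e^a{}_\nu-\partial_\nu e^a{}_\mu$. With $T_a=T^b{}_{ba}$ and
\[
\Sigma^{abc}=\frac14\left(T^{abc}+T^{bac}-T^{cab}\right)
+\frac12\left(\eta^{ac}T^b-\eta^{ab}T^c\right),
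\]
the field equations express the total energy density of gravitation and matter as a
divergence~\cite{Maluf},
\[
{\cal H}=\frac1{4\pi}\,\partial_i\!\left(e\Sigma^{(0)0i}\right).
\]

Consider a stationary axisymmetric metric
\[
ds^2=-{\cal N}^2dt^2+g_{11}dr^2+g_{22}d\theta^2+g_{33}(d\phi-\omega\,dt)^2\,.
\]
Let $n^i=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. We take the time gauge tetrad
\[
e^{(0)}={\cal N}dt\,,\qquad
e^{(i)}=\sqrt{g_{11}}\,n^i dr+\sqrt{g_{22}}\,\partial_\theta n^i d\theta
+\sqrt{g_{33}}\,\frac{\partial_\phi n^i}{\sin\theta}(d\phi-\omega\,dt)\,,
\]
which is of the type used for Kerr space-time in Ref.~\cite{Maluf}. For $\omega=0$ it is the tetrad
of Ref.~\cite{UA}.

In $\Sigma^{(0)(0)(i)}$ the terms $T^{(0)(0)(i)}$ cancel, leaving half the trace $\tau_i$ of the
torsion of the spatial triad. Thus $2e\Sigma^{(0)0i}=\sqrt{g_{11}g_{22}g_{33}}\,\tau_i/g_{ii}$, with
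no sum, where $\tau_3=0$ and
\[
\tau_1=\sqrt{\frac{g_{11}}{g_{22}}}+\sqrt{\frac{g_{11}}{g_{33}}}\sin\theta
-\partial_r\ln\sqrt{g_{22}g_{33}}\,,\qquad
\tau_2=\sqrt{\frac{g_{22}}{g_{33}}}\cos\theta-\partial_\theta\ln\sqrt{g_{11}g_{33}}\,.
\]
It follows that
\begin{equation}
8\pi{\cal H}=\partial_r\!\left[\sqrt{g_{33}}+\sqrt{g_{22}}\sin\theta
-\frac{\partial_r\sqrt{g_{22}g_{33}}}{\sqrt{g_{11}}}\right]
+\partial_\theta\!\left[\sqrt{g_{11}}\cos\theta
-\frac{\partial_\theta\sqrt{g_{11}g_{33}}}{\sqrt{g_{22}}}\right].\label{density}
\end{equation}

\section{Quantum Gravity}\label{qg}

\subsection{The Hamiltonian Operator}

Consider a Kerr-Newman black hole of mass $M$, angular momentum $aM$ and charge $Q$, with
\[
\mu=\sqrt{M^2-a^2-Q^2}>0\,,\qquad r_+=M+\mu\,.
\]
We keep $a/M$ and $Q/M$ fixed, so that $\mu$ is a fixed multiple of $M$. We abbreviate
$s=\sin\theta$, $z=r-M$, $P=r^2+a^2$ and
\[
\Delta=z^2-\mu^2\,,\qquad\rho^2=P-a^2s^2\,,\qquad\Lambda^2=P^2-a^2s^2\Delta\,.
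\]
In Boyer-Lindquist coordinates $g_{11}=\rho^2/\Delta$, $g_{22}=\rho^2$ and
$g_{33}=\Lambda^2s^2/\rho^2$. Let a prime on these functions denote $\partial_r$, and let
$D=\sqrt\Delta\,\partial_r$. Then (\ref{density}) becomes
\begin{equation}
8\pi\sqrt\Delta\,{\cal H}=W\equiv s\,DU+\partial_\theta(F\cos\theta)\,,\label{W}
\end{equation}
where
\[
U=\rho+\frac\Lambda\rho-\sqrt\Delta\,K\,,\qquad K=\frac{\Lambda'}{\rho}\,,\qquad
F=\frac{\rho^2-\partial_s(s\Lambda)}{\rho}\,.
\]
The frame exists only outside the horizon. We therefore quantize the exterior density, that is, we
set ${\cal H}=0$ for $r\le r_+$.

To exhibit its behavior at both ends, write $y=(1-v)^2/2v$ with $0<v<1$. Then
\[
z=\mu\,\frac{1+v^2}{2v}\,,\qquad\sqrt\Delta=\mu\,\frac{1-v^2}{2v}\,,\qquad D=-v\partial_v\,.
\]
Since $\Delta<P$, the functions $v\rho$ and $v^2\Lambda$ are positive and real analytic on
$[0,1]\times S^1$. Hence $U$ and $F$ are analytic there, except possibly for a pole at $v=0$. For
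large $r$ we have $\rho=r+O(r^{-1})$, $\Lambda=r^2+O(1)$ and $K=2+O(r^{-2})$, so that
$U=2M+O(r^{-1})$ and $F=O(r^{-1})$. There is thus no pole, and $W/v$ is analytic. We conclude that
\begin{equation}
{\cal H}=p(y,\theta)=w(y)\,g(v,\theta)\,,\qquad
w=\frac{2v^2}{1-v^2}=\frac{1+y}{\sqrt{y(y+2)}}-1\,,\label{p}
\end{equation}
where $g$ is real analytic on $[0,1]\times S^1$ and depends only on $a/M$ and $Q/M$. It changes sign
under $\theta\to\theta+\pi$, so it has only odd harmonics.

The function $w$ is decreasing and integrable, and it is $O(y^{-2})$ at infinity. It also satisfies
\begin{equation}
0\le(2y)^{-1/2}-w\le1\,,\label{wbound}
\end{equation}
because the difference equals $[\sqrt v(1+v)-2v^2]/(1-v^2)$ and
$2v^2\le\sqrt v(1+v)\le1+v^2$.

The density is unbounded at the horizon. Indeed $F$ vanishes at the poles, and at $r=r_+$ we have
$DU=-\mu K<0$. Hence $\int_0^\pi W\,d\theta<0$ there, and $g(1,\cdot)\not\equiv0$. For every
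$\epsilon>0$ the area
\begin{equation}
{\cal A}(\epsilon)=\big|\{(y,\theta):\ y>0,\ 0<\theta<\pi,\ |p(y,\theta)|>\epsilon\}\big|
\label{area}
\end{equation}
is therefore positive and finite. It is also the area of $\{p>\epsilon\}$ in $(0,\infty)\times S^1$.

Analyticity of $g$ gives
\begin{equation}
|p_m(y)|\le Ce^{-c|m|}w(y)\,.\label{decay}
\end{equation}
By (\ref{norms}), the Hamiltonian $H(\mu)=H[p]$ of each sector is self-adjoint and of trace class.
Its trace norm is bounded on bounded intervals of $\mu$, and it tends to zero as $\mu\to0$. The full
operator $\widehat{\cal H}$ is the direct integral of these matrices over $\sigma$, so it is
self-adjoint on its natural domain. No boundary condition has been needed.

The map $v=1+y-\sqrt{y(y+2)}$ sends a sufficiently narrow sector about the positive $y$ axis into
any given complex neighborhood of $[0,1]$. Thus (\ref{decay}) persists in such a sector, with
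$w(|y|)$ on the right, and $H(\mu)$ is norm analytic in $\mu>0$.

Conjugation by $(-1)^j$ reverses the sign of $H$, so its spectrum is symmetric. Let
$\lambda_1(\mu)\ge\lambda_2(\mu)\ge\dots$ be its positive eigenvalues, completed by zeros if
necessary. Following Ref.~\cite{UA}, we call a mass \emph{allowed} when a prescribed number
$\epsilon>0$ is an eigenvalue, that is, when
\begin{equation}
\lambda_n(\mu)=\epsilon\label{allowed}
\end{equation}
for some level $n$. The choice made there is $\epsilon=1$, and $\epsilon=-1$ would give the same
masses.

\subsection{Mass Spectrum at Arbitrary Rotation}

In this subsection $\sigma$ is fixed. We first count the eigenvalues as $h\to0$. We then show that
they can cross $\epsilon$ only upwards.

\emph{Counting.} For small $\tau>0$, obtain $p^\tau$ from $p$ by dropping the harmonics
$|m|>1/\tau$ and multiplying by a continuous cutoff in $y$. The cutoff takes values in $[0,1]$, has
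compact support in $(0,\infty)$ and equals one on $[\tau,1/\tau]$. For every integer $N\ge1$,
equation (\ref{matrix}) gives
\[
h\Tr H[p^\tau]^N=h\sum_j\ \sum_{m_1+\dots+m_N=0}\ \prod_{i=1}^N p^\tau_{m_i}\big(hj+O(h)\big)
\longrightarrow\frac1{2\pi}\iint(p^\tau)^N\,dy\,d\theta\,.
\]
Let $\Phi$ be a Lipschitz function vanishing near zero. Both $\|H[p^\tau]\|$ and
$h\|H[p^\tau]\|_1$ stay bounded. Approximating $\Phi(x)/x$ uniformly by polynomials, we obtain
$h\Tr\Phi(H[p^\tau])\to(2\pi)^{-1}\iint\Phi(p^\tau)$.

Since $w$ is decreasing and integrable and $hw(h\sigma)\to0$, the bounds (\ref{norms}) and
(\ref{decay}) imply
\[
\lim_{\tau\to0}\ \limsup_{h\to0}\ h\|H[p-p^\tau]\|_1=0\,.
\]
Also $p^\tau\to p$ in $L^1$. Lidskii's inequality~\cite{Kato} gives
$|\Tr\Phi(H_1)-\Tr\Phi(H_2)|\le{\rm Lip}(\Phi)\|H_1-H_2\|_1$, so the cutoff can be removed.

The set $\{p=\epsilon\}$ has zero area, because $p$ is analytic and not constant. Approximating a
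step function by $\Phi$ from above and from below, we find
\begin{equation}
\#\{n:\lambda_n>\epsilon\}\sim\#\{n:\lambda_n\ge\epsilon\}
\sim\frac{{\cal A}(\epsilon)}{2\pi\alpha}\,\mu\qquad(\mu\to\infty)\,.\label{count}
\end{equation}

Each $\lambda_n$ is continuous, tends to zero as $\mu\to0$, and exceeds $\epsilon$ for large $\mu$.
Thus (\ref{allowed}) has a solution $\mu_n$ for every $n$. Since $n\epsilon\le\|H(\mu_n)\|_1$, any
choice of solutions tends to infinity. At $\mu_n$ the number $n$ lies between the two counts in
(\ref{count}). Therefore
\begin{equation}
\lim_{n\to\infty}\frac{\mu_n}{n}=m_*\equiv\frac{2\pi\alpha}{{\cal A}(\epsilon)}\,.\label{quantum}
\end{equation}
Moreover $\epsilon-H(\mu)$ is invertible for small $\mu$. By the analytic Fredholm
theorem~\cite{RS}, every bounded interval contains only finitely many allowed values of $\mu$.

\emph{Dependence on the mass.} Since $y_l$ is proportional to $1/\mu$, we have
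$\mu\partial_\mu H=H[-y\partial_yp]$. Differentiating (\ref{W}) gives
\begin{equation}
-y\partial_yp=\kappa\,(p-q)\,,\qquad\kappa=\frac{y+1}{y+2}\ge\frac12\,,\qquad
q=\frac{DW}{8\pi z}\,.\label{dil}
\end{equation}
The function $q$ is analytic on $[0,1]\times S^1$. We shall show that, for all spins and charges,
\begin{equation}
\sum_m|q_m(y)|\le\frac{19}{8\pi}<1\qquad(y\ge0)\,.\label{qbound}
\end{equation}

For a power series $f$ in $s$, let $\|f\|_s$ be the sum of the moduli of its coefficients. This
norm is submultiplicative. We write $f\ll\tilde f$ when the coefficients of $\tilde f$ bound the
moduli of those of $f$. The moduli of the Fourier coefficients of $s^N$ sum to one. The same holds
for $\partial_\theta(s^{N-1}\cos\theta)=N^{-1}\partial_\theta^2s^N$, since
$2^{-N}\sum_j\binom Nj(N-2j)^2=N$. Using $\sqrt\Delta\le z$ we obtain
\begin{equation}
8\pi\sum_m|q_m|\le z^{-1}\|D^2U\|_s+\|F'\|_s\,.\label{two}
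\end{equation}

We estimate the right side by allowing $r$ to be complex. On the line $r=M+ix$ we have
$|\Delta|=x^2+\mu^2$ and
\[
|P|^2=(x^2+M^2-a^2)^2+4a^2M^2\ge|\Delta|^2+4a^4\,.
\]
By the maximum principle, throughout the half-plane ${\rm Re}\,r\ge M$,
\[
|z/r|\le1\,,\qquad|\Delta/P|\le1\,,\qquad|a^2/P|\le\tfrac12\,,\qquad|a^2\Delta/P^2|\le\tfrac14\,.
\]
Put $A=a^2s^2/P$ and $B=a^2s^2\Delta/P^2$, so that $\rho^2=P(1-A)$ and $\Lambda=P\sqrt{1-B}$. In the
half-plane,
\begin{align*}
L&\equiv\Lambda-P\ll4a^2\left(1-\sqrt{1-s^2/4}\right),\\
X&\equiv\frac{\Lambda'}{r}-2=\frac{2-zA/r}{\sqrt{1-B}}-2\ll\frac{2+s^2/2}{\sqrt{1-s^2/4}}-2\,,\\
Y&\equiv1-\frac{\Lambda}{\rho^2}=1-\frac{\sqrt{1-B}}{1-A}\ll\frac{2-\sqrt{1-s^2/4}}{1-s^2/2}-1\,.
\end{align*}
Evaluating these majorants and their derivatives at $s=1$ gives
\[
\|X\|_s\le0.9\,,\quad\|Y\|_s\le1.3\,,\quad\|\partial_s(sL)\|_s\le1.7a^2\,,\quad
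\|\partial_s(sX)\|_s\le3.1\,.
\]
Now let $r\ge r_+$ be real. Cauchy's estimate on the disc of radius $z$ about $r$ yields
$\|zX'\|_s\le0.9$, $\|z^2X''\|_s\le1.8$ and $\|zY'\|_s\le1.3$.

The series $\eta=r/\rho$ has nonnegative coefficients and equals one at $s=1$, so $\|\eta\|_s=1$.
From $\eta'=a^2(1-s^2)\eta^3/r^3$ and $\eta''=-3a^2(1-s^2)\eta^5/r^4$ we get
\[
\|z\eta'\|_s\le\frac{2M^2z}{r^3}\le\frac8{27}\,,\qquad
\|z^2\eta''\|_s\le\frac{6M^2z^2}{r^4}\le\frac38\,.
\]
Applying Leibniz's rule to $K=\eta(2+X)$ and $Z\equiv\eta Y$, we find
\[
\|K\|_s\le2.9\,,\quad\|zK'\|_s\le1.8\,,\quad\|z^2K''\|_s\le3.5\,,\quad
\|Z\|_s\le1.3\,,\quad\|zZ'\|_s\le1.7\,.
\]
Since $(\rho+\Lambda/\rho)'=K+Z$ and $F=-[a^2s^2+\partial_s(sL)]/\rho$, direct differentiation gives
\begin{align*}
D^2U&=(z-\sqrt\Delta)K+zZ+\Delta Z'-\sqrt\Delta\,(3z-\sqrt\Delta)K'-\Delta^{3/2}K''\,,\\
F'&=\frac{\eta^3}{r^2}\left[a^2s^2+\partial_s(sL)\right]-\eta\,\partial_s(sX)\,.
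\end{align*}
Here $0\le\sqrt\Delta(3z-\sqrt\Delta)\le2z^2$. The first term in (\ref{two}) is thus at most
$2.9+1.3+1.7+3.6+3.5=13$, and the second is at most $2.7+3.1=5.8$. This proves (\ref{qbound}).

Let $\psi$ be a unit vector with $H\psi=\epsilon\psi$, and put $\bar y_j=h\max(j,0)$. In a nonzero
entry of (\ref{matrix}) with $j-k=m$ we have $|y_l-\bar y_j|\le h(|m|+1)$. The function $\kappa$ is
Lipschitz, and (\ref{wbound}) and (\ref{decay}) give $|p_m(y_l)|\le Ce^{-c|m|}h^{-1/2}$. Hence
$H[\kappa p]={\rm diag}(\kappa(\bar y_j))H+O(h^{1/2})$ in norm, and
\[
\langle\psi,H[\kappa p]\psi\rangle=\epsilon\sum_j\kappa(\bar y_j)|\psi_j|^2+o(1)\,.
\]
The functions $\kappa q_m$ are uniformly continuous on $[0,\infty)$ and bounded by $Ce^{-c|m|}$. By
(\ref{qbound}), the moduli of the entries in row $j$ of $H[\kappa q]$ sum to at most
$(19/8\pi)\kappa(\bar y_j)+o(1)$, uniformly in $j$. Using
$2|\psi_j\psi_k|\le|\psi_j|^2+|\psi_k|^2$ in (\ref{dil}), we obtain for $\epsilon\ge1$
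\[
\langle\psi,\mu\partial_\mu H\,\psi\rangle\ge\frac12\left(\epsilon-\frac{19}{8\pi}\right)-o(1)\,.
\]
For large $\mu$ the derivative of $H$ is therefore positive definite on the whole eigenspace. By
first order perturbation theory~\cite{Kato}, every $\lambda_n$ that meets $\epsilon$ at large $\mu$
crosses it strictly upwards, and so it can do so only once. We have proved the following.

\begin{theorem}\label{t1}
Fix $a/M$ and $Q/M$ with $a^2+Q^2<M^2$, a sector $\sigma$, and $\epsilon>0$. The exact Hamiltonian
is self-adjoint and of trace class, and every bounded interval contains finitely many allowed
masses. Each level $n$ has an allowed mass $M_n$, and any choice of these satisfies
\[
\lim_{n\to\infty}\frac{M_n}{n}=\frac{2\pi\alpha}{{\cal A}(\epsilon)}
\left(1-\frac{a^2+Q^2}{M^2}\right)^{-1/2},
\]
with ${\cal A}$ given by (\ref{area}). If $\epsilon\ge1$, in particular if $\epsilon=1$, then $M_n$
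is unique for all sufficiently large $n$.
\end{theorem}

\subsection{Schwarzschild and Reissner-Nordstr\"om Black Holes}

For $a=0$ we have $F=0$ and $U=2M+2\mu v$. Hence
\[
p=-2b(y)\sin\theta\,,\qquad b=\frac{w}{8\pi}\,,
\]
which for $Q=0$ is the density of Ref.~\cite{UA}. The sites $j<0$ now lie in the kernel of $H$.
Writing $\psi_j=i^ju_j$ and $b_j=b(y_j)$, the eigenvalue equation becomes
\begin{equation}
(Ju)_j\equiv b_{j-1}u_{j-1}+b_ju_{j+1}=\lambda u_j\,,\qquad j\ge0\,,\quad b_{-1}=0\,.\label{jac}
\end{equation}
It is useful to define this Jacobi matrix $J(\mu,\sigma)$ for all $\sigma>0$. It is compact and has
infinite rank and symmetric spectrum, so it has infinitely many positive eigenvalues. They are
simple, since $u_0$ determines $u$, and hence they are smooth in $\mu$ and $\sigma$.

\emph{Monotonicity.} Let $u$ be a real unit eigenvector with $\lambda>0$, and put
$R_j=b_ju_ju_{j+1}$. Equation (\ref{jac}) says that $R_{j-1}+R_j=\lambda u_j^2$. Therefore
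$\sum_jR_j=\lambda/2$ and
\[
\sum_{j\le k}R_j=\lambda(u_k^2+u_{k-2}^2+\cdots)\ge0\,,\qquad
\sum_{j\ge k}R_j=\lambda(u_{k+1}^2+u_{k+3}^2+\cdots)\ge0\,.
\]
A variation $\dot b_j=c_jb_j$ produces $\dot\lambda=2\sum_jc_jR_j$. Summing by parts, we get
$\dot\lambda\ge c_0\lambda$ if $c_j$ is bounded and increasing. If $c_j$ decreases strictly to zero,
we get $\dot\lambda\ge2(c_0-c_1)\lambda u_0^2>0$. In our case
\[
\mu\,\partial_\mu\ln b_j=\frac{2}{(1+v_j)^2}\,,\qquad
-\partial_\sigma\ln b_j=\frac{4hv_j}{(1-v_j^2)^2}\,,\qquad v_j=v(y_j)\,.
\]
The first sequence increases and lies in $(1/2,2)$, while the second decreases strictly to zero.
Thus $\mu\partial_\mu\lambda_n\ge\lambda_n/2$ and $\partial_\sigma\lambda_n<0$. For every $n$ and
every $\epsilon>0$, equation (\ref{allowed}) therefore has exactly one solution $\mu_n(\sigma)$. It
is continuous in $\sigma$ and strictly increasing in both $n$ and $\sigma$.

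\emph{Bands and gaps.} As $\sigma\to0$ at fixed $\mu$, the entry $b_0$ diverges. The leading
$2\times2$ block of $J-\epsilon$ then has one positive and one negative eigenvalue. Its Schur
complement is
\[
J(\mu,\sigma+2)-\epsilon-\frac{\epsilon\,b_1^2}{b_0^2-\epsilon^2}\,\Pi_0\,,
\]
where $\Pi_0$ projects on the first site, and this tends in norm to $J(\mu,2)-\epsilon$. Inertia is
additive under Schur complementation. So, if $\mu$ is none of the $\mu_n(2)$ and $\sigma$ is small,
$J(\mu,\sigma)$ has exactly one more eigenvalue above $\epsilon$ than $J(\mu,2)$ has. This means that
\begin{equation}
\mu_n(0^+)=\mu_{n-1}(2)\,,\qquad\mu_0(2)\equiv0\,.\label{edge}
\end{equation}
As $\sigma$ runs over the physical range $(0,1]$, the level $n$ sweeps the band
$(\mu_{n-1}(2),\mu_n(1)]$. The nonempty interval $(\mu_n(1),\mu_n(2)]$ is allowed in no sector.

\emph{Bounds at every level.} The monic Tricomi-Carlitz polynomials obey
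\[
xP_j=P_{j+1}+\frac{j}{(j+\nu)(j+\nu-1)}P_{j-1}\,,
\]
and their orthogonality measure has its atoms exactly at $\pm(k+\nu)^{-1/2}$, with
$k=0,1,\dots$~\cite{Carlitz,WLXZ}. Taking $\nu=1$, we see that the Jacobi matrix with zero diagonal
and off-diagonal entries $(j+2)^{-1/2}$, $j\ge0$, has positive eigenvalues $n^{-1/2}$. By
(\ref{wbound}), $J(\mu,2)$ differs from $(8\pi\sqrt{2h})^{-1}$ times this matrix by at most $1/4\pi$
in norm. The min-max principle then gives
\begin{equation}
\left|\sqrt{\frac{\mu_n(2)}{8\alpha n}}-4\pi\epsilon\right|\le1\qquad(n\ge1)\,.\label{all}
\end{equation}

\emph{The constant term.} Put $t=\epsilon/2b$ and define the turning point by $t(y_*)=1$. On
$(0,y_*)$ let $\gamma=\arccos t$, and let $S=\int_0^{y_*}\gamma\,dy$, so that
${\cal A}(\epsilon)=2S$. Consider any sequence of parameters with $h\to0$, $0<\sigma\le2$ and
$\lambda_n=\epsilon$. We shall prove that
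\begin{equation}
\frac Sh=\pi\left(n-1+\frac\sigma2\right)+o(1)\,.\label{BS}
\end{equation}
The proof uses only that $b$ is $C^2$, that it decreases from $\infty$ to $0$ with
$\partial_yb<0$, and that $y\partial_yb/b$ and $y^2\partial_y^2b/b$ are bounded near $y=0$.

Let $u$ be the eigenvector, with $u_0>0$. By Sturm's oscillation theorem~\cite{Teschl} it has
exactly $n-1$ changes of sign. In terms of $\xi_j=(b_ju_{j+1}-b_{j-1}u_{j-1})/\epsilon$ and
$t_j=t(y_j)$, equation (\ref{jac}) reads
\begin{equation}
u_{j+1}=t_j(u_j+\xi_j)\,,\qquad\xi_{j+1}=u_{j+1}-\frac{u_j}{t_j}\,,\qquad\xi_0=u_0\,.\label{sys}
\end{equation}
For $y_j<y_*$ define $\vartheta_j=\arg(\xi_j\cot\gamma_j+iu_j)$, starting from
$\vartheta_0=\gamma_0$. One step of (\ref{sys}) is a rotation by $\gamma_j$, followed by a stretch of
the real axis which preserves each quadrant:
\begin{equation}
\cot\vartheta_{j+1}=e^{\delta_j}\cot(\vartheta_j+\gamma_j)\,,\qquad
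\delta_j=\ln\frac{\cot\gamma_{j+1}}{\cot\gamma_j}>0\,.\label{pr}
\end{equation}
This fixes the branch of $\vartheta_j$. When $u_j\ne0$, the integer part of $\vartheta_j/\pi$ is the
number of sign changes up to the site $j$. We follow this angle through three regions.

(i) Near the horizon, fix an integer $I\ge1$. For $j\le I$ we have $\gamma_j\to\pi/2$. The first
stretch moves $2\gamma_0$ closer to $\pi$, however large $\delta_0$ may be, and the later $\delta_j$
are bounded. By induction,
\begin{equation}
\vartheta_I=(I+1)\frac\pi2+o(1)\,.\label{reg1}
\end{equation}

(ii) Near and beyond the turning point, suppose first that $t_j\ge1$ and $u_j\xi_j\ge0$. Then
(\ref{sys}) makes $|u|$ nonzero and nondecreasing from the site $j+1$ on, which is impossible. Hence
$u_j\xi_j<0$ whenever $y_j\ge y_*$, and the second equation in (\ref{sys}) gives
\begin{equation}
0<\frac{u_{j+1}}{u_j}<\frac1{t_j}\qquad(y_j\ge y_*)\,.\label{tail}
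\end{equation}

Now put $\ell=[2h\,\partial_yt(y_*)]^{1/3}$ and $x_j=\ell(y_j-y_*)/h$. For bounded $x_j$ we have
$t_j=1+\ell^2x_j/2+O(\ell^4)$. For the pair $(u_j,\xi_j/\ell)$, the system (\ref{sys}) is then
Euler's scheme for $d^2u/dx^2=xu$, with step $\ell$ and local error $O(\ell^2)$. Normalize this pair
at the first site with $x_j\ge0$. Along subsequences it converges, locally uniformly, to a nonzero
solution and its derivative. By (\ref{tail}) that solution is bounded for $x>0$, so it is a multiple
of $\Ai$.

Let $-\chi_k$ be the $k$th zero of $\Ai'$. The function $\Ai$ has $k-1$ zeros to the right of it,
all simple, and $\frac23\chi_k^{3/2}=(k-\frac34)\pi+O(1/k)$~\cite{DLMF}. Fix $k$, and let $N$ be the
last site with $x_N\le-\chi_k$. For small $h$, exactly $k-1$ sign changes occur after $N$. Since
$\gamma\simeq\ell\sqrt{-x}$ in this region, $\cot\vartheta_N\to0$. Therefore
\begin{equation}
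\vartheta_N=\left(n-k+\frac12\right)\pi+o(1)\,,\qquad
\frac1h\int_{y_N}^{y_*}\gamma\,dy=\left(k-\frac34\right)\pi+O(1/k)+o(1)\,.\label{reg2}
\end{equation}

(iii) For $I\le j<N$, the stretch in (\ref{pr}) is the flow of
$d\vartheta/d\delta=-\frac12\sin2\vartheta$. Thus
\[
\vartheta_{j+1}-\vartheta_j=\gamma_j-\frac{\delta_j}2\sin2(\vartheta_j+\gamma_j)+O(\delta_j^2)\,.
\]
Put $\beta_j=\delta_j/\sin\gamma_j$ and $\Gamma_j=\cos(2\vartheta_j+\gamma_j)$. Since
$|\gamma_{j+1}-\gamma_j|\le\delta_j/2$, we have
$\Gamma_j-\Gamma_{j+1}=2\sin\gamma_j\sin2(\vartheta_j+\gamma_j)+O(\delta_j)$. Hence
\begin{equation}
\vartheta_{j+1}-\vartheta_j=\gamma_j-\frac{\beta_j}4(\Gamma_j-\Gamma_{j+1})+O(\beta_j\delta_j)\,.
\label{step}
\end{equation}
With $d=y_*-y$, the first two derivatives of $\ln\cot\gamma$ are $O(y^{-1}+d^{-1})$ and
$O(y^{-2}+d^{-2})$. Also $1/\sin\gamma=O(d^{-1/2})$, with derivative $O(y^{-1}+d^{-3/2})$. It
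follows that
\[
\beta_j=O\!\left(\frac h{y_j}+\frac h{d_j^{3/2}}\right),\qquad
|\beta_{j+1}-\beta_j|+\beta_j\delta_j=O\!\left(\frac{h^2}{y_j^2}+\frac{h^2}{d_j^{5/2}}\right).
\]
We have $h/y_I\le1/I$ and $hd_N^{-3/2}=O(1/k)$. After a summation by parts, the last two terms of
(\ref{step}) therefore contribute $O(1/I+1/k)$ in total. Since
$\partial_y^2\gamma=O(y^{-2}+d^{-3/2})$, the trapezoidal rule gives
\[
\sum_{j=I}^{N-1}\gamma_j
=\frac1h\int_0^{y_N}\gamma\,dy-(I+\sigma)\frac\pi2+\frac\pi4+O(1/I)+o(1)\,.
\]
Together with (\ref{reg1}), this yields
\[
\vartheta_N=\frac1h\int_0^{y_N}\gamma\,dy+\frac{3\pi}4-\frac{\pi\sigma}2+O(1/I+1/k)+o(1)\,.
\]
We compare with (\ref{reg2}), let $h\to0$, and then let $I,k\to\infty$. This proves (\ref{BS}).

By (\ref{edge}), $\mu_n(\sigma)>\mu_{n-1}(2)\to\infty$. So (\ref{BS}) applies to the allowed masses
as $n\to\infty$, uniformly in $\sigma$. Finally $t=2\pi\epsilon(v^{-2}-1)$, and taking $\gamma$ as
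the variable of integration we get
\begin{equation}
S=\int_0^{\pi/2}\left[\frac{1+\cos\gamma/(4\pi\epsilon)}{\sqrt{1+\cos\gamma/(2\pi\epsilon)}}-1\right]
d\gamma\,.\label{S}
\end{equation}
For $\epsilon=1$ the binomial series gives $S\simeq2.19\times10^{-3}$. We collect these results.

\begin{theorem}\label{t2}
Let $a=0$ and $\epsilon>0$. In each sector $\sigma\in(0,1]$, the allowed black holes are exactly
those with $\sqrt{M^2-Q^2}=\mu_n(\sigma)$, where $\mu_1(\sigma)<\mu_2(\sigma)<\cdots$ do not depend
on $Q$. Uniformly in $\sigma$, as $n\to\infty$,
\[
\mu_n(\sigma)=m_*\left(n-1+\frac\sigma2\right)+o(\alpha)\,,\qquad m_*=\frac{\pi\alpha}{S}\,,
\]
with $S$ given by (\ref{S}). The union over all sectors consists of bands separated by gaps. No gap
is empty, and the widths of both bands and gaps tend to $m_*/2$. For $\epsilon=1$ one has
$m_*\simeq1.43\times10^3\alpha$ and, for every $n\ge1$,
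\[
8(4\pi-1)^2(n-1)\,\alpha<\mu_n(\sigma)<8(4\pi+1)^2\,n\,\alpha\,.
\]
\end{theorem}

The last inequalities follow from (\ref{edge}) and (\ref{all}). They exclude $M_n=n\alpha/4$ for
every $n\ge2$.

We can now see why the approximations of Ref.~\cite{UA} miss this spectrum. For $\epsilon=1$ the
turning point is $y_*\simeq0.0027$, and beyond it the eigenfunction decays according to
(\ref{tail}). The weak field region is therefore classically forbidden. In the allowed region
$\gamma$ ranges over $(0,\pi/2)$, so $\sin\widehat\theta$ cannot be linearized, however small
$\alpha$ is.

In fact the linearized problem has no eigenstates in the exterior. Weyl ordering of
$-\theta w/4\pi$ gives
\[
\widehat{\cal H}_{\rm lin}=-\frac{i\alpha}{4\pi}\left(w\,\partial_r+\frac12\,\partial_rw\right).
\]
For $Q=0$ this is the operator of Ref.~\cite{UA}, except that the factor $M/2r^2$ printed there
should read $M^2/2r^3$. The variable $x=\int_{r_+}^rdr/w$ ranges over $(0,\infty)$, and the unitary
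map $\psi\mapsto\sqrt w\,\psi$ turns the operator into $-(i\alpha/4\pi)\partial_x$ on a half-line.
The latter has no normalizable eigenfunction with a real eigenvalue, and it has no self-adjoint
extension.

\section{Conclusion}

We have treated the Weyl quantization of the teleparallel energy density of a black hole without
approximating the operator. In each superselection sector the masses are discrete for every
subextremal spin and charge. Discreteness follows from the compactness of the Hamiltonian, and no
periodic condition is involved. The quantum of matter is fixed through (\ref{quantum}) by the area of
the region in which the classical density exceeds the eigenvalue. For static black holes we have
also found the constant term of the linear law and a system of gaps common to all sectors.

These are theorems about a model. The commutator, the frame and the rule (\ref{allowed}) are taken
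from Ref.~\cite{UA}, while the restriction of the density to the exterior is our choice. None of
them is derived from a quantization of the full field theory.

The coordinates are also part of the model, and our method shows how much they matter. In isotropic
coordinates, (\ref{density}) gives ${\cal H}=-M^2\sin\theta/(8\pi\bar r^2)$ for Schwarzschild
space-time. If all $\bar r>0$ are kept, as in the point particle picture of Ref.~\cite{Katanaev},
we obtain (\ref{jac}) with $b=1/(16\pi y^2)$, $y=\bar r/M$ and $h=\alpha/M$. The eigenvalues scale as
$M^2$, so there is again one mass per level, and (\ref{BS}) applies with
$S=(8\pi\epsilon)^{-1/2}\int_0^{\pi/2}\sqrt{\cos\gamma}\,d\gamma$. The form of the law is unchanged,
but now $m_*\simeq13.1\alpha$ for $\epsilon=1$. If only $\bar r>M/2$ is kept, then $\|H\|\le1/2\pi$
and no mass is allowed for $\epsilon=1$. A physical value of the quantum of matter therefore requires
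a principle that selects the radial coordinate. Within the model, the constant term and the
uniqueness of the lowest levels for rotating black holes remain open, as does the extremal case.

\end{document}
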